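\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy on Free Products via Last Exit Times]{Asymptotic Entropy on Free Products:\\ A Short Proof via Last Exit Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random walk on a free product of finitely many graphs, obtained as a convex combination of uniformly irreducible walks on the factors. We give a short, self-contained proof of Gilch's theorem that the asymptotic entropy exists, equals the rate of escape with respect to the Greenian metric, and is given by an explicit formula. The proof requires transience only, instead of a spectral radius smaller than $1$. It also shows that $-\frac1n\log\pi_n(X_n)$ converges to the entropy almost surely and in $L_1$, where $\pi_n$ is the law of the position $X_n$.
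\end{abstract}

\maketitle

\section{Introduction}

Let $V=V_1\ast\dots\ast V_r$ be the free product of finitely many rooted, at most countable sets, each of which carries a Markov chain. A convex combination of these chains defines a random walk $(X_n)_{n\ge0}$ on $V$, started at the empty word $o$. Write $\pi_n$ for the law of $X_n$. Gilch \cite[Theorem 3.7]{gilch11} proved that the \textit{asymptotic entropy}
$$
h=\lim_{n\to\infty}\frac1n\E\bigl[-\log\pi_n(X_n)\bigr]
$$
exists, computed it, and identified it with the rate of escape w.r.t.\ the Greenian metric. He assumed that the chains on the factors are uniformly irreducible and that the Green function has radius of convergence $R>1$. The purpose of this note is to give a short proof of his theorem.

We begin with some earlier work. On groups the entropy was introduced by Avez \cite{avez}, and its existence follows from subadditivity; see Derriennic \cite{derriennic} and Kaimanovich and Vershik \cite{kv}. Its equality with the Greenian rate of escape is due to Benjamini and Peres \cite{bp} and to Blach\`ere, Ha\"issinsky and Mathieu \cite{bhm}. Mairesse and Math\'eus \cite{mm} computed it for free products of finite groups. For general free products subadditivity is not available. The proof in \cite{gilch11} starts from the analysis of exit times in \cite{gilch07}, which goes back to Nagnibeda and Woess \cite{nw}, and then adapts the argument of Benjamini and Peres along the lines of Gilch and M\"uller \cite{gm}. For two factors and $R>1$, Gilch \cite{gilch25} later proved a central limit theorem for the length function involved, and Gilch and Oppelmayer \cite{go} derived its law of large numbers from a general theorem on functions of path pieces. Both papers refer to \cite{gilch11} for the identification of the limit with $h$.

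Our proof rests on one observation: from any word, with probability at least some $\delta>0$, the walk moves to a longer word and never comes back to its present length. We use this twice. First, the last visits to the successive lengths have density at least $\delta$ in time. This supplies all the integrability that the ergodic theorem requires. Secondly, the Green function $G(o,\cdot)$ has mass at most $1/\delta$ on each sphere. Hence the ratio $G(o,X_n)/\pi_n(X_n)$, which is at least $1$, has expectation at most $(n+1)/\delta$. So $\pi_n(X_n)$ and $G(o,X_n)$ decay at the same exponential rate.

The result (Theorem \ref{thm:main}) is stronger than the original one in two respects. The assumption $R>1$ is replaced by transience. Moreover, $-\frac1n\log\pi_n(X_n)$ converges to $h$ in $L_1$ and almost surely; almost sure convergence was left open in \cite{gilch11}.

Several ingredients are borrowed. The length function, the chain of final letters and the idea of cutting the path at exit times come from \cite{nw,gilch07,gilch11}, and pieces of paths are also the basic objects of \cite{go}. Controlling a likelihood ratio by Markov's inequality and the Borel--Cantelli lemma is the device of Algoet and Cover \cite[Lemma 1]{ac}. Lyons, Pemantle and Peres \cite{lpp} used exit times, and a comparison of $\pi_n(X_n)$ with hitting probabilities in the same spirit as ours, on Galton--Watson trees. Apart from elementary probability, the only result we use without proof is the ergodic theorem for Markov chains.

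The note is organized as follows. Section \ref{sec:rw} introduces the random walk and contains the basic observation. The theorem is proved in Section \ref{sec:entropy}. In Section \ref{sec:formulas} we express our formula in terms of the factors, check that it is the one of \cite{gilch11}, and simplify it. Section \ref{sec:example} contains an example.

\section{Random Walks on Free Products}\label{sec:rw}

\subsection{Free Products and Random Walks}
Let $\calI=\{1,\dots,r\}$ with $r\ge2$. For $i\in\calI$, let $P_i$ be a transition matrix on a finite or countable set $V_i$ with root $o_i$; these sets are pairwise disjoint. As in \cite{gilch11}, we assume that $p_i(v,v)=0$ for all $v$, that every $v\in V_i$ can be reached from $o_i$, and that the chains are \textit{uniformly irreducible}: there are $\varepsilon_0>0$ and $K\in\mathbb N$ such that
\begin{equation}\label{eq:ui}
p_i(v,v')>0\quad\Longrightarrow\quad p_i^{(k)}(v,v')\ge\varepsilon_0\ \text{ for some }k\le K.
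\end{equation}

The elements of $V_i^\times=V_i\setminus\{o_i\}$ are the \textit{letters of type $i$}, and $V_\ast^\times$ is the set of all letters. The \textit{free product} $V$ consists of the finite words in which consecutive letters have different types, including the empty word $o$. The \textit{block length} $\|x\|$ of a word $x$ is its number of letters. Its \textit{type} $\tau(x)$ is the type of its last letter, with $\tau(o)=0$.

Given $i\in\calI$, every word can be written uniquely as $xv$ with $\tau(x)\ne i$ and $v\in V_i$, where $xo_i=x$. We lift $P_i$ to $V$ by $\bar p_i(xv,xv')=p_i(v,v')$, all other entries being $0$. Fix $\alpha_1,\dots,\alpha_r>0$ with sum $1$. Then $(X_n)$ is the Markov chain with transition matrix $P=\sum_i\alpha_i\bar P_i$. We write $\Prob_x$ for its law when $X_0=x$, and $\Prob=\Prob_o$.

The \textit{weight} $w(c)$ of a finite path $c$ is the product of its transition probabilities; only paths of positive weight are considered. A step appends a letter, deletes the last letter, or replaces the last letter by one of the same type. Thus the block length changes by at most $1$, and a path avoiding $o$ keeps the type of its first letter. We also obtain the following self-similarity.
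\begin{itemize}
\item[(S)] Let $x\in V$. Prefixing $x$ is a weight-preserving bijection from the paths $(o,y_1,\dots,y_n)$ in which all $y_m$ begin with a letter of type different from $\tau(x)$ onto the paths $(x,x_1,\dots,x_n)$ in which $\|x_m\|>\|x\|$ for all $m$.
\end{itemize}

\subsection{Green Functions and Escape Probabilities}
For $x,y\in V$, $g\in V_\ast^\times$ and $0<z\le1$, set
$$
G(x,y|z)=\sum_{n\ge0}p^{(n)}(x,y)z^n,\qquad
L(o,g|z)=\sum_{n\ge1}\Prob[X_1,\dots,X_n\ne o,\ X_n=g]\,z^n.
$$
We omit $z$ when $z=1$. Let $F(x,y)$ be the probability of ever visiting $y$ from $x$, so that $G(x,y)=F(x,y)G(y,y)$. The \textit{Greenian metric} is $-\log F(x,y)$.

Our \textit{basic assumption} is transience, that is, $G(o,o)<\infty$. It holds whenever $G(o,o|z)$ has radius of convergence $R>1$. It rules out the case $r=2=|V_1|=|V_2|$, which is recurrent.

For $j\in\calI$ and $i\in\{0\}\cup\calI$, define
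$$
u_j=\Prob\bigl[X_1\in V_j^\times,\ X_n\ne o\text{ for all }n\ge1\bigr],\qquad
\eta_i=\sum_{j\in\calI\setminus\{i\}}u_j,
$$
and write $\eta(x)=\eta_{\tau(x)}$. Then $\eta_0=1/G(o,o)$, and (S) gives
\begin{equation}\label{eq:escape}
\Prob_x\bigl[\|X_n\|>\|x\|\text{ for all }n\ge1\bigr]=\eta(x).
\end{equation}

\begin{Lemma}\label{lem:sphere}
We have $\delta:=\min_i\eta_i>0$, and for all $y\in V$ and $k\ge0$
$$
\sum_{\|x\|=k}G(y,x)\le\frac1\delta.
$$
In particular, $\|X_n\|\to\infty$ almost surely.
\end{Lemma}

\begin{proof}
By transience, $u_j>0$ for some $j$, so $\eta_i>0$ for all $i\ne j$. Take $i\in\calI\setminus\{j\}$. Stepping into $V_i^\times$ and applying \eqref{eq:escape} shows that $u_i\ge\alpha_i\eta_i$. Hence also $\eta_j\ge u_i>0$.

By \eqref{eq:escape} and the Markov property,
$$
\sum_{\|x\|=k}G(y,x)\,\eta(x)=\sum_{n\ge0}\Prob_y\bigl[\|X_n\|=k,\ \|X_m\|>k\text{ for all }m>n\bigr]\le1,
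$$
because these events are disjoint. This proves the bound. In particular, each block length is visited only finitely often.
\end{proof}

\section{The Asymptotic Entropy}\label{sec:entropy}

\subsection{Rate of Escape w.r.t.\ the Length Function}
Following \cite{gilch11}, we give a word $x=g_1\dots g_k$ the length
$$
l(x)=-\sum_{m=1}^k\log L(o,g_m).
$$
A \textit{segment} is a path $c=(o,y_1,\dots,y_n)$ with $n\ge1$, $y_1,\dots,y_n\ne o$ and $\|y_n\|=1$. We write $|c|=n$ for its duration and $\tilde c=y_n$ for its final letter, and we put $\tau(c)=\tau(\tilde c)$ and $\eta(c)=\eta(\tilde c)$. Thus $L(o,g)=\sum_{\tilde c=g}w(c)$.

Define the \textit{last exit times}
$$
\sigma_k=\max\{n\ge 0:\|X_n\|=k\},\qquad k\ge0.
$$
By Lemma \ref{lem:sphere} they are almost surely finite, and $\|X_n\|>k$ for all $n>\sigma_k$. By (S), deleting the prefix $X_{\sigma_{k-1}}$ from the path $(X_{\sigma_{k-1}},\dots,X_{\sigma_k})$ leaves a segment, which we call $\gamma_k$. We have
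$$
\sigma_k=\sigma_0+|\gamma_1|+\dots+|\gamma_k|,\qquad X_{\sigma_k}=\tilde\gamma_1\dots\tilde\gamma_k.
$$

\begin{Lemma}\label{lem:chain}
The process $(\gamma_k)_{k\ge1}$ is an irreducible Markov chain on the set of segments. It has the invariant probability measure
$$
\mu(c)=\frac{w(c)\,\eta(c)^2}{Z},\qquad\text{where } Z=\sum_c w(c)\,\eta(c)^2.
$$
Furthermore, $l(x)=\log G(o,o)-\log G(o,x)$ for all $x\in V$.
\end{Lemma}

\begin{proof}
Let $c_1,\dots,c_k$ be segments whose consecutive types differ. The event $[\gamma_1=c_1,\dots,\gamma_k=c_k]$ occurs precisely when the walk is at $o$ at some time, then runs through $c_1$ and the translates of $c_2,\dots,c_k$, and afterwards keeps a block length greater than $k$. The time in question is necessarily $\sigma_0$. Summing over its values and using (S) and \eqref{eq:escape}, we get
\begin{equation}\label{eq:law}
\Prob[\gamma_1=c_1,\dots,\gamma_k=c_k]=G(o,o)\,w(c_1)\cdots w(c_k)\,\eta(c_k).
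\end{equation}
So $(\gamma_k)$ is a Markov chain with transition probabilities
$$
Q(c,c')=w(c')\frac{\eta(c')}{\eta(c)}\quad\text{if }\tau(c)\ne\tau(c'),
$$
and $Q(c,c')=0$ otherwise. Any segment leads to any other in at most two steps. The case $k=1$ of \eqref{eq:law} gives $Z\le\sum_cw(c)\eta(c)\le1$. Since $\mu(c)Q(c,c')$ is symmetric in $c$ and $c'$, the measure $\mu$ is invariant.

Now let $\|x\|=k\ge1$. By \eqref{eq:escape}, $\Prob[X_{\sigma_k}=x]=G(o,x)\eta(x)$. By summing \eqref{eq:law}, the same probability equals $G(o,o)e^{-l(x)}\eta(x)$. This proves the last claim, which is trivial for $x=o$.
\end{proof}

The law of the final letter under $\mu$ is
\begin{equation}\label{eq:pi}
\pi(g)=\frac{\eta(g)^2L(o,g)}{Z},\qquad g\in V_\ast^\times.
\end{equation}

We need two bounds on $l$. Put $M=-\log(\varepsilon_0\min_i\alpha_i^K)>0$. If $p(x,y)>0$, then \eqref{eq:ui} provides some $k$ with $p^{(k)}(x,y)\ge e^{-M}$, and so $G(o,y)\ge e^{-M}G(o,x)$. Also $G(o,x)\le1/\delta$ and $G(o,o)\ge1$. Hence Lemma \ref{lem:chain} yields
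\begin{equation}\label{eq:bounds}
l(x)\ge\log\delta\ \text{ for all }x,\qquad l(y)\le l(x)+M\ \text{ whenever }p(x,y)>0.
\end{equation}

We shall use the ergodic theorem in the following form; see \cite[Section I.15]{chung}. For an irreducible Markov chain $(\gamma_k)$ on a countable set with invariant probability measure $\mu$, and for any initial law, $\frac1k\sum_{m=1}^kf(\gamma_m)\to\int f\,d\mu$ almost surely whenever $f$ is $\mu$-integrable. By truncation, this holds also if $f\ge0$ and $\int f\,d\mu=\infty$.

\begin{Prop}\label{prop:speed}
The function $l$ is $\pi$-integrable, and there is a constant $\ell_0\ge\delta$ such that almost surely
$$
\frac{\|X_n\|}{n}\to\ell_0\qquad\text{and}\qquad
\frac{l(X_n)}{n}\to\ell:=\ell_0\sum_{g\in V_\ast^\times}l(g)\,\pi(g).
$$
\end{Prop}

\begin{proof}
By the ergodic theorem, $\sigma_k/k\to T:=\sum_c|c|\,\mu(c)\in[1,\infty]$ almost surely. Hence $N_n:=\#\{k\ge0:\sigma_k<n\}$ satisfies $N_n/n\to\ell_0:=1/T$. A time $m$ is a last exit time if and only if $\|X_t\|>\|X_m\|$ for all $t>m$. Since $N_n\le n$, bounded convergence and \eqref{eq:escape} give
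\begin{equation}\label{eq:density}
\ell_0=\lim_{n\to\infty}\frac{\E N_n}{n}=\lim_{n\to\infty}\frac1n\sum_{m=0}^{n-1}\E\,\eta(X_m)\ge\delta.
\end{equation}
Thus $T<\infty$. By \eqref{eq:bounds} we have $\log\delta\le l(\tilde c)\le M|c|$, so $l$ is $\pi$-integrable. Applying the ergodic theorem again,
$$
\frac{l(X_{\sigma_k})}{k}=\frac1k\sum_{m=1}^kl(\tilde\gamma_m)\to\sum_{g\in V_\ast^\times}l(g)\,\pi(g)\quad\text{almost surely.}
$$
Now let $\sigma_k\le n<\sigma_{k+1}$ and put $d_k=\sigma_{k+1}-\sigma_k$. Then $k\le\|X_n\|\le k+d_k$, and by \eqref{eq:bounds}
$$
l(X_{\sigma_{k+1}})-Md_k\le l(X_n)\le l(X_{\sigma_k})+Md_k.
$$
Since $\sigma_k/k\to T<\infty$, we have $d_k/k\to0$ and $k/n\to\ell_0$. Both limits follow.
\end{proof}

\subsection{Asymptotic Entropy}
We can now prove the main result.

\begin{Th}\label{thm:main}
Assume that the random walk is transient, as is the case if $R>1$. Then the asymptotic entropy exists, and
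$$
h=\ell=\ell_0\sum_{g\in V_\ast^\times}l(g)\,\pi(g).
$$
Moreover, $-\frac1n\log\pi_n(X_n)$ and $-\frac1n\log F(o,X_n)$ both converge to $h$ almost surely and in $L_1$.
\end{Th}

\begin{proof}
Put
$$
D_n=\log\frac{G(o,X_n)}{\pi_n(X_n)}.
$$
Then $D_n\ge0$, because $\pi_n(x)$ is one of the summands of $G(o,x)$. Since $\|X_n\|\le n$, Lemma \ref{lem:sphere} gives
$$
\E\bigl[e^{D_n}\bigr]=\sum_{x:\,\pi_n(x)>0}G(o,x)\le\frac{n+1}{\delta}.
$$
By Jensen's inequality, $\E D_n\le\log\frac{n+1}{\delta}$. By Markov's inequality, $\Prob[D_n>3\log n]\le\frac{n+1}{\delta n^3}$, which is summable. So $D_n/n\to0$ in $L_1$ and, by the Borel--Cantelli lemma, almost surely.

By Lemma \ref{lem:chain},
\begin{align*}
-\log\pi_n(X_n)&=l(X_n)-\log G(o,o)+D_n,\\
-\log F(o,X_n)&=l(X_n)-\log G(o,o)+\log G(X_n,X_n),
\end{align*}
and $1\le G(X_n,X_n)\le1/\delta$ by Lemma \ref{lem:sphere}. Finally, $l(X_n)/n\to\ell$ almost surely by Proposition \ref{prop:speed}. This convergence holds also in $L_1$, since $\log\delta\le l(X_n)\le Mn$ by \eqref{eq:bounds}. Dividing the two identities by $n$ proves the stated convergences, and taking expectations shows that $h$ exists and equals $\ell$.
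\end{proof}

The second formula of Gilch \cite[Theorem 3.8]{gilch11} follows at once. Summing $Q(c,c')$ over all $c'$ with a given final letter, we obtain a transition matrix on $V_\ast^\times$, namely
\begin{equation}\label{eq:q}
q(g,g')=L(o,g')\frac{\eta(g')}{\eta(g)}\quad\text{if }\tau(g)\ne\tau(g'),
\end{equation}
and $q(g,g')=0$ otherwise.

\begin{Cor}
We have
$$
h=-\ell_0\sum_{\tau(g)\ne\tau(g')}\pi(g)\,q(g,g')\log q(g,g')>0.
$$
\end{Cor}

\begin{proof}
The probability measure $\pi(g)q(g,g')$ is symmetric, so both of its marginals equal $\pi$. If we integrate
$$
-\log q(g,g')=l(g')+\log\eta(g)-\log\eta(g')
$$
against it, the two bounded terms cancel, and the formula follows. As the case $r=2=|V_1|=|V_2|$ is ruled out, some row of $q$ has at least two positive entries. Hence $h>0$.
\end{proof}

Let us compare this with the earlier proof. There, $R>1$ is used to show that the gaps between exit times have finite mean, by writing their generating function in terms of the factors \cite[Section 3]{gilch07}. Here \eqref{eq:density} does this. It is used again to cut off the series $G(o,X_n)$ after $Kn^2$ terms, so that Shannon's inequality and Fatou's lemma can be applied \cite[Lemmas 3.4--3.6 and Theorem 3.7]{gilch11}. Here the bound on $\E[e^{D_n}]$ replaces that whole argument. Finally, the letter-by-letter estimates in \cite[Proposition 3.2]{gilch11} are replaced by \eqref{eq:bounds}.

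\section{Formulas in Terms of the Factors}\label{sec:formulas}

Let $G_i$ and $L_i$ be defined for $P_i$ as $G$ and $L$ were for $P$. For $i\in\calI$, put
$$
\overline H_i=\Prob\bigl[X_1\notin V_i^\times,\ X_n=o\text{ for some }n\ge1\bigr],\qquad
\xi_i=\frac{\alpha_i}{1-\overline H_i},
$$
and let $\Lambda_i(z)=\sum_{g\in V_i^\times}L(o,g|z)$. The following identities are known in substance; see \cite[Proposition 9.18]{woess} and \cite[Sections 2 and 3]{gilch07}. We include their short proofs.

\begin{Lemma}\label{lem:factors}
For $i\in\calI$ and $g\in V_i^\times$ we have $\xi_i<1$ and
\begin{gather*}
\eta_i=\frac{\alpha_i(1-\xi_i)}{\xi_i},\qquad L(o,g)=L_i(o_i,g|\xi_i),\\
u_i=\eta_i\Lambda_i(1),\qquad \frac{u_i}{\eta_0}=1-(1-\xi_i)\,G_i(o_i,o_i|\xi_i).
\end{gather*}
\end{Lemma}

\begin{proof}
We have $\overline H_i=\sum_{j\ne i}(\alpha_j-u_j)=1-\alpha_i-\eta_i$. So $\xi_i=\alpha_i/(\alpha_i+\eta_i)<1$, which is the first identity.

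A segment ending at $g$ consists of a path from $o_i$ to $g$ in $V_i$ that does not return to $o_i$, with any number of excursions to longer words inserted after each step. By (S), the possible excursions from a given letter have total weight $\overline H_i$. So a step from $v$ to $v'$ contributes $\alpha_ip_i(v,v')/(1-\overline H_i)=\xi_ip_i(v,v')$. This proves the second identity.

The third one follows by splitting the event that defines $u_i$ at time $\sigma_1$. Together with $\eta_0=\eta_i+u_i$ and a decomposition at the last visit to $o_i$, it gives
$$
\frac{\eta_0}{\eta_i}=1+\Lambda_i(1)=\sum_{v\in V_i}\frac{G_i(o_i,v|\xi_i)}{G_i(o_i,o_i|\xi_i)}=\frac1{(1-\xi_i)\,G_i(o_i,o_i|\xi_i)}.
$$
This is equivalent to the fourth identity.
\end{proof}

The measure in the entropy formula of \cite[Theorem 3.7]{gilch11} assigns to $g\in V_j^\times$ the mass
$$
\sum_{i\in\calI\setminus\{j\}}\nu(i)\,\frac{\alpha_j}{\alpha_i}\frac{\xi_i}{\xi_j}\frac{1-\xi_j}{1-\xi_i}\,L_j(o_j,g|\xi_j),
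$$
where $\nu$ is the probability measure on $\calI$ proportional to
$$
\frac{\alpha_i(1-\xi_i)}{\xi_i}\bigl(1-(1-\xi_i)\,G_i(o_i,o_i|\xi_i)\bigr).
$$
By Lemma \ref{lem:factors}, $Z=\sum_{i\in\calI}\eta_iu_i$ and $\nu(i)=\eta_iu_i/Z$, and the factor following $\nu(i)$ is the transition probability \eqref{eq:q}. The mass of $g$ is therefore
$$
\sum_{i\in\calI\setminus\{j\}}\frac{\eta_iu_i}{Z}\,\frac{\eta_j}{\eta_i}\,L(o,g)=\frac{\eta_j^2L(o,g)}{Z}=\pi(g).
$$
Thus the formula of Theorem \ref{thm:main} is exactly that of \cite{gilch11}.

The formulas for $\ell_0$ on general free products in \cite[Sections 3 and 4]{gilch07} involve derivatives of generating functions. These can be avoided by starting from \eqref{eq:density}. For free products of groups, compare \cite[Section 5]{gilch07}.

\begin{Cor}\label{cor:closed}
We have $\ell_0=Z/\eta_0$. Consequently, with $\eta_i=\alpha_i(1-\xi_i)/\xi_i$,
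$$
h=-\frac{r-1}{\eta_1+\dots+\eta_r}\sum_{i\in\calI}\eta_i^2\sum_{g\in V_i^\times}L_i(o_i,g|\xi_i)\log L_i(o_i,g|\xi_i).
$$
\end{Cor}

\begin{proof}
For $0<z<1$ and $0\le i\le r$, let $A_i(z)=(1-z)\sum_{\tau(x)=i}G(o,x|z)$. These numbers add up to $1$. Since Ces\`aro convergence implies Abel convergence, \eqref{eq:density} gives
$$
\ell_0=\lim_{z\uparrow1}\sum_{i=0}^r\eta_iA_i(z).
$$
By transience, $A_0(z)\to0$. A word of type $i\in\calI$ has the form $xg$ with $\tau(x)\ne i$ and $g\in V_i^\times$. Cutting paths at their last visit to block length $\|x\|$ shows that $G(o,xg|z)=G(o,x|z)L(o,g|z)$. Hence $A_i(z)=(1-A_i(z))\Lambda_i(z)$, as in \cite[Section 4]{gilch07}, and
$$
\lim_{z\uparrow1}A_i(z)=\frac{\Lambda_i(1)}{1+\Lambda_i(1)}=\frac{u_i}{\eta_0}.
$$
So $\ell_0=\sum_{i\in\calI}\eta_iu_i/\eta_0=Z/\eta_0$. Insert this and \eqref{eq:pi} into Theorem \ref{thm:main}, and note that $\eta_1+\dots+\eta_r=(r-1)\eta_0$.
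\end{proof}

\section{An Example}\label{sec:example}

As a numerical check we take the example of \cite[Section 7.1]{gilch11}, where $r=2$ and $\alpha_1=\alpha_2=\frac12$. On $V_1$ the chain moves along $o_1\to g_1\to g_2$, and from $g_2$ to $o_1$ or $g_1$ with probability $\frac12$ each. On $V_2$ it moves along $o_2\to h_1\to h_2$ and $h_3\to h_1$, and from $h_2$ to $o_2$ or $h_3$ with probability $\frac12$ each.

The equations for $\xi_1,\xi_2$ given there yield $\xi_1\approx0.54448$ and $\xi_2\approx0.54765$, so $\eta_1\approx0.41831$ and $\eta_2\approx0.41299$. The sums $-\sum_gL_i(o_i,g|\xi_i)\log L_i(o_i,g|\xi_i)$ are approximately $0.65338$ for $i=1$ and $0.88959$ for $i=2$. Corollary \ref{cor:closed} now gives
$$
\ell_0=\frac{2\eta_1\eta_2}{\eta_1+\eta_2}\approx0.41563,\qquad
h\approx\frac{0.65338\,\eta_1^2+0.88959\,\eta_2^2}{\eta_1+\eta_2}\approx0.32005.
$$
Both values agree with those in \cite{gilch11}.

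\end{document}
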